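\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Rs}{R_{\text{s}}}
\newcommand{\Rw}{R_{\text{w}}}
\newcommand{\RDec}{R_{\ell,\text{Dec}}}
\newcommand{\REve}{R_{\ell,\text{Eve}}}

\begin{document}
\title{A Short Proof of the Rate Region for Secure Function Computation with a Private Remote Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A terminal that measures a remote source through a noisy channel sends one public message so that a fusion center can compute a function, while an eavesdropper listens. G\"unl\"u, Bloch, and Schaefer determined the exact trade-off among the message rate, the secrecy leakage, and two privacy leakages. We give a short, self-contained proof of their theorem, including its cardinality bounds. The achievability proof applies one elementary binning lemma four times, after which every leakage bound follows from Fano's inequality. It needs no typical sequences, no approximation of distributions, and no distinction between decodability cases. The converse rests on one inequality and one telescoping sum. The same proof gives the lossy region and shows that the time-sharing variable can be dropped.
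\end{abstract}

\section{Introduction}
Suppose a fusion center must evaluate a function of its own data and of data held by a distant terminal. The least message rate for this task is known from source coding with side information \cite{WZ} and coding for computing \cite{OR}. When the link is public, one also wants to limit what the message reveals, both to the fusion center and to an eavesdropper \cite{TuLai}.

G\"unl\"u, Bloch, and Schaefer \cite{GBS} treat all observations as noisy measurements of a remote source and constrain three leakages at once. Their main result, \cite[Theorem~1]{GBS}, is the exact rate region for lossless computation of one function. Their achievability proof uses the output statistics of random binning \cite{OSRB}, separates six cases according to what the eavesdropper can decode, and ends with a selection lemma. Their converse has a separate derivation for each of the four rates and a fifth for admissibility.

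The closest earlier results concern secure lossy source coding. Villard and Piantanida \cite{VP} use a code with two binned layers. They observe that the leakage can be counted by giving the first layer to the eavesdropper and charging the second at its full rate. Kittichokechai and Caire \cite{KC} extend the analysis to a hidden secret, and their Corollary~2 covers each of the three leakage constraints, taken alone, in the lossy setting. Theirs is the most direct earlier argument that we know. It relies on the covering lemma, the packing lemma, joint typicality of the codewords with all sources, and an entropy bound for typical sets. Later work adds a private key \cite{GSBP} or treats databases without an eavesdropper \cite{YC}.

We keep the two layers and the accounting of \cite{VP}, but reduce the whole analysis to the error probabilities of four decoders. The encoder draws its auxiliary sequences by rejection sampling, so they are exactly independent and identically distributed (i.i.d.) jointly with the sources. One lemma can therefore be applied repeatedly, with any of these sequences as side information. Two applications give the decoders of the fusion center. Two more give virtual decoders, whose existence bounds the leakages. A good code is then chosen by averaging a single probability, before any leakage is computed.

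The individual tools are known. Lemma~\ref{lem} is a one-way, fixed-length version of the sampling protocol of Braverman and Rao \cite{BR}; see \cite{LA,PK} for related treatments of Wyner--Ziv coding. Bounding an equivocation by a virtual decoder goes back to Wyner \cite{Wyner}, and our fourth decoder takes the place of the typical-set entropy bound in \cite{KC}. The converse uses the telescoping form \cite{Kramer} of Csisz\'ar's sum identity and the variable $V_i$ of \cite{GBS}. It puts all other side information symbols into $U_i$, as in \cite{WZ,VP}, and it reduces alphabets by the usual convexity method \cite{CK}. What is new here is the way these tools are combined.

\subsection{Summary of Contributions}
\begin{itemize}
\item We prove \cite[Theorem~1]{GBS} from basic properties of entropy, Fano's inequality, the weak law of large numbers, and Carath\'eodory's theorem. No coding theorem is quoted.
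\item The proof also gives the lossy region \cite[Theorem~2]{GBS}. In both settings, the codes are deterministic, the converse allows randomized codes, the cardinality bounds are slightly smaller, and no time-sharing variable is needed.
\item The multi-function bounds of \cite{GBS} are not reproved. We show by an example that their inner bounds do not hold as stated.
\end{itemize}

\subsection{Organization}
Section~\ref{sec:def} gives the model, and Section~\ref{sec:regions} states the regions and rewrites them in a simpler form. Section~\ref{sec:example} contains the multi-function example, which is not used elsewhere. The proof is in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} concludes.

\subsection{Notation}
All source, auxiliary, message, and reconstruction alphabets are finite, and logarithms have base $2$. We write $[1\!:\!n]=\{1,\ldots,n\}$, $Y_i^j=(Y_i,\ldots,Y_j)$, $Y^j=Y_1^j$, and $[a]^-=\min\{a,0\}$. A Markov chain is written $A-B-C$, and $P^n_{A|T}$ is the memoryless extension of $P_{A|T}$.

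\section{Problem Definitions}\label{sec:def}
\subsection{Lossless Function Computation}
Let $(\Xt^n,X^n,Y^n,Z^n)$ be i.i.d.\ with law $P_XP_{\Xt|X}P_{YZ|X}$, where $X^n$ is the remote source. The encoder maps $\Xt^n$ to a message $W\in\mathcal{W}$. From $(W,Y^n)$, the fusion center forms an estimate $\widehat{f}^n$ of the sequence $f^n$ with entries $f_i=f(\Xt_i,Y_i)$. The eavesdropper sees $(W,Z^n)$. The encoder and the fusion center may each use independent private randomness.

\begin{definition}
A tuple $(\Rs,\Rw,\RDec,\REve)$ is \emph{achievable} if for every $\delta>0$ some code of some length $n$ satisfies
\begin{align}
\Pr[\widehat{f}^n\neq f^n]&\leq\delta\label{eq:rel}\\
I(\Xt^n,Y^n;W|Z^n)&\leq n(\Rs+\delta)\label{eq:sec}\\
\log|\mathcal{W}|&\leq n(\Rw+\delta)\\
I(X^n;W|Y^n)&\leq n(\RDec+\delta)\\
I(X^n;W|Z^n)&\leq n(\REve+\delta).\label{eq:eve}
\end{align}
The achievable tuples form the region $\mathcal{R}$.\hfill$\lozenge$
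\end{definition}

\subsection{Lossy Function Computation}
\begin{definition}
Let $d$ be a distortion measure with values in $[0,\infty)$. The region $\mathcal{R}_{\text{D}}$ of tuples $(\Rs,\Rw,\RDec,\REve,D)$ is defined in the same way, with (\ref{eq:rel}) replaced by $\frac1n\sum_{i=1}^n\mathbb{E}[d(f_i,\widehat{f}_i)]\leq D+\delta$.\hfill$\lozenge$
\end{definition}

Both regions are closed because of the slack $\delta$, so taking closures as in \cite{GBS} changes nothing.

\section{Rate Regions}\label{sec:regions}
Following \cite{OR}, call $U$ \emph{admissible} if $U-\Xt-Y$ and $H(f(\Xt,Y)|U,Y)=0$. The second condition says that $f(\Xt,Y)=g(U,Y)$ almost surely for some function $g$. Let $m=|\widetilde{\mathcal{X}}|$.

\subsection{Lossless Function Computation}
\begin{theorem}\label{thm:lossless}
A tuple belongs to $\mathcal{R}$ if and only if
\begin{align}
\Rs&\geq I(U;\Xt|Z)+[I(U;Z|V,Q)-I(U;Y|V,Q)]^-\label{eq:Rs}\\
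\Rw&\geq I(U;\Xt|Y)\\
\RDec&\geq I(U;X|Y)\\
\REve&\geq I(U;X|Z)+[I(U;Z|V,Q)-I(U;Y|V,Q)]^-\label{eq:REve}
\end{align}
for some $(Q,V)-U-\Xt-X-(Y,Z)$ with $U$ admissible. The region is convex, and one may take $Q$ constant, $|\mathcal{V}|\leq m+4$, and $|\mathcal{U}|\leq(m+3)(m+4)$.
\end{theorem}

The bounds $|\mathcal{Q}|\leq2$, $|\mathcal{V}|\leq m+4$, and $|\mathcal{U}|\leq(m+4)^2$ of \cite[Theorem~1]{GBS} follow. In \cite{GBS}, $Q$ is described as required for convexity, but the region is in fact the same with or without it.

\subsection{Lossy Function Computation}
\begin{theorem}\label{thm:lossy}
Theorem~\ref{thm:lossless} holds for $\mathcal{R}_{\text{D}}$ when admissibility is replaced by the existence of a function $g$ with
\begin{align}
D\geq\mathbb{E}[d(f(\Xt,Y),g(U,Y))].\label{eq:D}
\end{align}
\end{theorem}

\subsection{An Equivalent Form}\label{sec:equiv}
Write $\Delta(A)=I(A;Y)-I(A;Z)$. For a pair $(V,U)$ with
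\begin{align}
V-U-\Xt-X-(Y,Z)\label{eq:markov}
\end{align}
consider the bounds
\begin{equation}\label{eq:simple}
\begin{aligned}
\Rw&\geq I(U;\Xt|Y),\qquad&\Rs&\geq I(U;\Xt|Y)+\Delta(V),\\
\RDec&\geq I(U;X|Y),&\REve&\geq I(U;X|Y)+\Delta(V).
\end{aligned}
\end{equation}
For $S\in\{\Xt,X\}$, the Markov chain in Theorem~\ref{thm:lossless} gives
\begin{align*}
I(U;S|Z)=I(U;S|Y)+\Delta(U),\qquad I(U;Z|V,Q)-I(U;Y|V,Q)=\Delta(V,Q)-\Delta(U).
\end{align*}
The right sides of (\ref{eq:Rs}) and (\ref{eq:REve}) thus equal $I(U;S|Y)+\min\{\Delta(V,Q),\Delta(U)\}$. Hence (\ref{eq:Rs})--(\ref{eq:REve}) imply (\ref{eq:simple}) with either $(V,Q)$ or $U$ in the role of $V$. Conversely, (\ref{eq:simple}) implies (\ref{eq:Rs})--(\ref{eq:REve}) with the same $(V,U)$ and constant $Q$. Neither step changes $U$, so it suffices to prove both theorems for (\ref{eq:simple}).

Several triples $(V_j,U_j,g_j)$ that satisfy (\ref{eq:markov}) can be \emph{mixed}. Take an independent random index $J$, and put $V=(J,V_J)$, $U=(J,U_J)$, and $g((j,u),y)=g_j(u,y)$. Then (\ref{eq:markov}) still holds, and each right side in (\ref{eq:D}) and (\ref{eq:simple}) is the average of its values over $J$. In particular, the single-letter regions are convex.

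\section{Multi-Function Example}\label{sec:example}
In \cite[Theorems~3 and~4]{GBS}, several encoder--decoder pairs measure the same source, and the eavesdropper sees all messages. The secrecy constraint and its inner bound are (\ref{eq:sec}) and (\ref{eq:Rs}), with each of $\Xt,Y,Z,W,U,V$ replaced by the vector of its versions for all pairs.

Take two pairs and a uniform bit $X$. Let $\Xt_1=\Xt_2=Y_1=X$, let $Y_2,Z_1,Z_2$ be constant, and let both functions equal $X$. The choice $U_1=U_2=X$ with constant $V_1,V_2,Q$ puts a tuple with $\Rs=1+[0-1]^-=0$ in the inner bound. However, the second decoder must estimate $X^n$ from $W_2$ alone. If its average bit error probability is at most $\delta\leq1/2$, Fano's inequality for each bit gives $I(X^n;W_2)\geq n(1-H_b(\delta))$, where $H_b$ is the binary entropy function. Thus $\Rs\geq1$, both for lossless computation and at zero Hamming distortion. The stated inner bounds fail because they pool side information that the decoders hold separately. This cannot occur with a single decoder.

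\section{Proof of Theorems~\ref{thm:lossless} and~\ref{thm:lossy}}\label{sec:proof}
\subsection{A Binning Lemma}
Fix a channel $P_{A|T}$, and let $N=|\mathcal{A}|^n$. Draw points $(B_k,\tau_k)$, $k\geq1$, independently and uniformly from $\mathcal{A}^n\times[0,1]$. Given $t^n$, put $p=P^n_{A|T}(\cdot|t^n)$, let $K$ be the first $k$ with $\tau_k<p(B_k)$, and set $\phi(t^n)=B_K$. Each trial succeeds with value $a^n$ with probability $p(a^n)/N$. Therefore $K$ is geometric with mean $N$, and $\phi(t^n)$ has law exactly $p$. We call $\phi$, together with its points, a \emph{sampler} for $P_{A|T}$. A \emph{binning of rate $R$} is a uniformly random map $h:\mathcal{A}^n\to[1\!:\!\lceil2^{nR}\rceil]$.

\begin{lemma}\label{lem}
Let $A-T-S$ and $R>I(A;T|S)$. Take an i.i.d.\ pair $(T^n,S^n)$, a sampler $\phi$ for $P_{A|T}$, and a binning $h$ of rate $R$, the three being independent. Put $A^n=\phi(T^n)$. There is a decoder, depending on the sampler and the binning, that recovers $A^n$ from $(h(A^n),S^n)$ with error probability tending to $0$ as $n\to\infty$.
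\end{lemma}

\begin{IEEEproof}
Let $\lambda=2^{n\gamma}$ with $I(A;T|S)<\gamma<R$. Condition on $(t^n,s^n)$, let $p$ be as above, and put $q=P^n_{A|S}(\cdot|s^n)$. The decoder outputs the first $B_k$ that lies in the received bin and satisfies $\tau_k<\lambda q(B_k)$, or a fixed sequence if there is none.

If $p(B_K)\leq\lambda q(B_K)$, the index $K$ passes both tests. An error then requires some $k<K$ with $\tau_k<\lambda q(B_k)$, $B_k\neq B_K$, and $h(B_k)=h(B_K)$. The event $\{\tau_k<\lambda q(B_k)\}$ has probability at most $\lambda/N$. It is independent of $\{K\geq k\}$, which depends only on earlier points. Given all points, two distinct sequences share a bin with probability at most $2^{-nR}$. Hence such a $k$ exists with probability at most
\begin{align*}
2^{-nR}\,\frac{\lambda}{N}\sum_{k\geq1}\Pr[K\geq k]=2^{-n(R-\gamma)}.
\end{align*}
Averaging over $(T^n,S^n)$ bounds the error probability by
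\begin{align*}
\Pr\bigg[\frac1n\sum_{i=1}^n\log\frac{P_{A|T}(A_i|T_i)}{P_{A|S}(A_i|S_i)}>\gamma\bigg]+2^{-n(R-\gamma)}.
\end{align*}
The triples $(A_i,T_i,S_i)$ are i.i.d.\ with law $P_{ATS}$, so the summands have mean $H(A|S)-H(A|T)=I(A;T|S)<\gamma$. The weak law of large numbers completes the proof.
\end{IEEEproof}

\subsection{Achievability Proof}
\begin{IEEEproof}
Fix $\epsilon>0$, a pair $(V,U)$ satisfying (\ref{eq:markov}), and the function $g$ from admissibility or from (\ref{eq:D}). With independent samplers for $P_{V|\Xt}$ and $P_{U|\Xt V}$, let
\begin{align*}
V^n=\phi_1(\Xt^n),\qquad U^n=\phi_2(\Xt^n,V^n).
\end{align*}
Then $(V^n,U^n,\Xt^n,X^n,Y^n,Z^n)$ is exactly i.i.d.\ with law $P_{VU\Xt XYZ}$. Apply Lemma~\ref{lem} to each row of the table below. In row $j$, the index $W_j$ is the bin of $A^n$ under an independent binning of rate $r_j+\epsilon$, and decoder $j$ estimates $A^n$ from $(W_j,S^n)$.
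\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c|l|l}
$j$&$A$&$T$&$S$&$r_j=I(A;T|S)$&Decoder\\\hline
1&$V$&$\Xt$&$Y$&$I(V;\Xt|Y)$&fusion center\\
2&$U$&$(\Xt,V)$&$(V,Y)$&$I(U;\Xt|V,Y)$&fusion center\\
3&$V$&$\Xt$&$Z$&$I(V;\Xt|Z)$&virtual\\
4&$\Xt$&$\Xt$&$(U,X)$&$H(\Xt|U,X)$&virtual
\end{tabular}
\end{center}
Rows 1 and 3 use $\phi_1$, and row 2 uses $\phi_2$. Row 4 uses an independent sampler for the identity channel, which returns its input. By (\ref{eq:markov}), every row satisfies $A-T-S$, and
\begin{align}
r_1+r_2=I(U;\Xt|Y),\qquad r_3=r_1+\Delta(V).\label{eq:rates}
\end{align}
The encoder sends only $W=(W_1,W_2)$. The fusion center runs decoders 1 and 2 in turn and applies $g$ to each symbol.

Let $\mathcal{E}$ be the event that one of the four decoders errs when given its true inputs, or that the sequence $(g(U_i,Y_i))_{i=1}^n$ is unacceptable. Here unacceptable means different from $f^n$ in the lossless setting, and of average distortion above $D+\epsilon$ in the lossy setting. By Lemma~\ref{lem}, together with admissibility or the weak law of large numbers, $\Pr[\mathcal{E}]\to0$.

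For each $n$, fix a realization of all samplers and binnings for which the conditional probability of $\mathcal{E}$ is at most its average. From now on the code is deterministic, $V^n$, $U^n$, and $W_1,\ldots,W_4$ are functions of $\Xt^n$, and still $\Pr[\mathcal{E}]\to0$. The sources keep their i.i.d.\ law, and we make no further use of the law of $(V^n,U^n)$. The reliability constraint holds for large $n$. So does the distortion constraint when $\epsilon<\delta$, since $d$ is bounded.

\textbf{Storage Rate}: By (\ref{eq:rates}),
\begin{align}
H(W|Y^n)\leq\log|\mathcal{W}|\leq n\big(I(U;\Xt|Y)+2\epsilon\big)+2.\label{eq:HWY}
\end{align}

\textbf{Secrecy Leakage}: We have
\begin{align}
I(\Xt^n,Y^n;W|Z^n)=H(W|Z^n)&\overset{(a)}{\leq}H(W_2)+H(W_3)+H(V^n|W_3,Z^n)\nonumber\\
&\overset{(b)}{\leq}n\big(I(U;\Xt|Y)+\Delta(V)+2\epsilon\big)+o(n)\label{eq:HWZ}
\end{align}
where $(a)$ holds because $W_1$ is a function of $V^n$, and $(b)$ uses (\ref{eq:rates}) and Fano's inequality for decoder 3, namely $H(V^n|W_3,Z^n)\leq1+n\Pr[\mathcal{E}]\log|\mathcal{V}|$.

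\textbf{Privacy Leakages}: Outside $\mathcal{E}$, running decoders 1, 2, and 4 in turn recovers $\Xt^n$ from $(W,W_4,X^n,Y^n)$. Fano's inequality therefore gives
\begin{align*}
nH(\Xt|X)=H(\Xt^n|X^n,Y^n)\leq H(W|X^n)+H(W_4)+o(n).
\end{align*}
Since $H(W_4)\leq n(H(\Xt|U,X)+\epsilon)+1$, this yields
\begin{align}
H(W|X^n)\geq n\big(I(U;\Xt|X)-\epsilon\big)-o(n).\label{eq:HWX}
\end{align}
Subtract (\ref{eq:HWX}) from (\ref{eq:HWY}) and from (\ref{eq:HWZ}). We have $W-X^n-(Y^n,Z^n)$, and (\ref{eq:markov}) gives $I(U;\Xt|Y)-I(U;\Xt|X)=I(U;X|Y)$. Thus
\begin{align*}
I(X^n;W|Y^n)&=H(W|Y^n)-H(W|X^n)\leq n\big(I(U;X|Y)+3\epsilon\big)+o(n),\\
I(X^n;W|Z^n)&=H(W|Z^n)-H(W|X^n)\leq n\big(I(U;X|Y)+\Delta(V)+3\epsilon\big)+o(n).
\end{align*}
Taking $\epsilon=\delta/4$ and $n$ large achieves every tuple that satisfies (\ref{eq:simple}).
\end{IEEEproof}

\subsection{Converse Proof}
\begin{IEEEproof}
In the lossless setting, let $d$ be the Hamming distortion and $D=0$. Then (\ref{eq:rel}) implies the distortion constraint, and (\ref{eq:D}) implies admissibility. It is therefore enough to treat the lossy setting.

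Take an achievable tuple and a code for some $\delta>0$. Fix the randomness of the fusion center at a value that does not increase the expected distortion. Define
\begin{align*}
V_i=(W,Z^{i-1},Y_{i+1}^n),\qquad U_i=(V_i,Y^{i-1}).
\end{align*}
The variable $U_i$ is a function of $\Xt_i$ and of variables jointly independent of $(\Xt_i,X_i,Y_i,Z_i)$, so (\ref{eq:markov}) holds at each position $i$. Also $(U_i,Y_i)$ contains $(W,Y^n)$, so $\widehat{f}_i=g_i(U_i,Y_i)$ for some $g_i$. Mix these $n$ triples as in Section~\ref{sec:equiv}, with $J$ uniform on $[1\!:\!n]$ and $(\Xt,X,Y,Z)=(\Xt_J,X_J,Y_J,Z_J)$. The resulting $(V,U,g)$ has expected distortion at most $D+\delta$.

\textbf{Storage Rate and Leakage to the Decoder}: For $S\in\{\Xt,X\}$,
\begin{align}
I(S^n;W|Y^n)&\overset{(a)}{=}I(S^n,Z^n;W|Y^n)\nonumber\\
&\overset{(b)}{=}\sum_{i=1}^nI(S_i,Z_i;U_i,S^{i-1}|Y_i)\geq\sum_{i=1}^nI(S_i;U_i|Y_i)=nI(U;S|Y)\label{eq:c1}
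\end{align}
where $(a)$ uses $W-S^n-(Y^n,Z^n)$, and $(b)$ uses the chain rule and the independence of different positions. Since $\log|\mathcal{W}|\geq I(\Xt^n;W|Y^n)$, the two choices of $S$ give the bounds on $\Rw$ and $\RDec$ in (\ref{eq:simple}), up to $\delta$.

\textbf{Leakages to the Eavesdropper}: Replacing $Y^n$ by $Z^n$ one symbol at a time gives
\begin{align}
I(W;Y^n)-I(W;Z^n)&=\sum_{i=1}^n\big[I(W;Z^{i-1},Y_i^n)-I(W;Z^i,Y_{i+1}^n)\big]\nonumber\\
&\overset{(a)}{=}\sum_{i=1}^n\big[I(V_i;Y_i)-I(V_i;Z_i)\big]=n\Delta(V)\label{eq:c2}
\end{align}
where $(a)$ cancels the common term $I(W;Z^{i-1},Y_{i+1}^n)$ and uses the independence of $(Y_i,Z_i)$ and $(Z^{i-1},Y_{i+1}^n)$. By $W-S^n-(Y^n,Z^n)$, (\ref{eq:c1}), and (\ref{eq:c2}),
\begin{align*}
I(S^n;W|Z^n)=I(S^n;W|Y^n)+I(W;Y^n)-I(W;Z^n)\geq n\big(I(U;S|Y)+\Delta(V)\big).
\end{align*}
Since $I(\Xt^n,Y^n;W|Z^n)\geq I(\Xt^n;W|Z^n)$, the two choices of $S$ give the bounds on $\Rs$ and $\REve$, up to $\delta$.

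\textbf{Cardinality Bounds}: By Carath\'eodory's theorem, a convex combination of points of $\mathbb{R}^k$ is a convex combination of at most $k+1$ of them. Write the joint law as $P_VP_{U|V}P_{\Xt|U}P_{XYZ|\Xt}$. We keep $g$ and change only the first two factors, which preserves (\ref{eq:markov}). Let $\psi(u)\in\mathbb{R}^{m+2}$ list $m-1$ entries of $P_{\Xt|U=u}$ and the three numbers
\begin{align*}
H(\Xt|Y,U=u),\qquad H(X|Y,U=u),\qquad\mathbb{E}[d(f(\Xt,Y),g(u,Y))\,|\,U=u].
\end{align*}
Let $\chi(v)=H(Y|V=v)-H(Z|V=v)$. The means of $\psi(U)$ and $\chi(V)$ determine the source law and all right sides in (\ref{eq:D}) and (\ref{eq:simple}).

First, for each $v$, replace $P_{U|V=v}$ by a law on at most $m+3$ points with the same mean of $\psi$. This preserves $P_{\Xt|V=v}$, and hence $\chi(v)$. Next, replace $P_V$ by a law on at most $m+4$ points with the same mean of $(\mathbb{E}[\psi(U)|V=v],\chi(v))\in\mathbb{R}^{m+3}$. Now $V$ takes at most $m+4$ values, and $U$ takes at most $(m+3)(m+4)$.

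Finally, let $\delta\to0$. On alphabets of these sizes, $(P_{U|\Xt},P_{V|U})$ ranges over a compact set and $g$ over a finite set. The right sides in (\ref{eq:D}) and (\ref{eq:simple}) are continuous in the two channels. A subsequential limit therefore satisfies (\ref{eq:D})--(\ref{eq:simple}) exactly.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}
We proved the lossless and lossy single-function rate regions of \cite{GBS} by one elementary argument. In the achievability proof, secrecy and privacy follow from the reliability of two virtual decoders, which come from the same lemma as the real ones. In the converse, both leakages to the eavesdropper differ from the corresponding leakages to the fusion center by the same term, so two computations give all four bounds. For several functions, Section~\ref{sec:example} shows that an inner bound must account for the side information of each decoder separately. We have not determined that region.

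\end{document}
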